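\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,bm}

\newcommand{\di}{{\rm d}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}
\title{Circulation Formula for the $\Lambda$ Polarization and the Sign of its Longitudinal Component in Heavy Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Starting from the first order local equilibrium spin vector of Sheng, Becattini and Roselli, we show that the thermal vorticity, thermal shear and spin Hall terms of the $\Lambda$ polarization add up to a single term. It is fixed by the circulation of the inverse temperature four-vector within the freeze-out hypersurface. For freeze-out at constant time, the temporal component of the thermal vorticity drops out exactly, and the longitudinal polarization at mid-rapidity equals the classical vorticity term times $m^2/m_T^2$. For isothermal freeze-out of a smooth barotropic ideal flow without initial circulation, the polarization vanishes at every momentum, for any size and shape of the system. This cancellation was previously found at leading order for a large, weakly deformed Gubser flow. Finally, we derive in closed form the polarization which shear and bulk viscosity generate through the circulation in a wide boost invariant fireball. For constant $\eta/s$ and $\zeta/s$ and an explicit class of elliptic profiles, it has the observed signature $(+,-,+,-)$.
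}
\maketitle

\section{Introduction}

The quark gluon plasma formed in a non-central heavy ion collision has strong gradients of velocity and temperature, and these polarize the hadrons which it emits \cite{LW05,BCDG13}. The STAR collaboration has measured the global polarization of $\Lambda$ hyperons \cite{Nature}, and also their polarization along the beam \cite{STARz}. The latter forms a quadrupole on the transverse momentum plane, with signs $(+,-,+,-)$ from the first to the fourth quadrant.

Most calculations based on the thermal vorticity give the opposite signs \cite{BK18}. The observed ones were obtained from the non-relativistic vorticity of a blast wave \cite{Vol17}, and by postulating the projected thermal vorticity \cite{FKRM19} or the T-vorticity \cite{WPHW19} as the source. Xie, Wang and Csernai \cite{XWC} obtained them from the full thermal vorticity, in a Particle-in-Cell Relativistic (PICR) simulation of Au+Au collisions at 200 GeV. In that work the classical vorticity (first term) has the wrong signature, and the temporal component of the thermal vorticity (second term) reverses it.

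It was later found that the thermal shear contributes at the same order \cite{BBP21,LY21,LH21}. This term contains a reference vector, which has been taken to be the flow velocity \cite{Fu21} or the laboratory time direction \cite{BBPIK21}. With further assumptions, either choice can reproduce the measured sign. The outcome depends on large cancellations \cite{FKMR21}, and it is sensitive to the bulk viscosity \cite{PGKB24}.

Sheng, Becattini and Roselli (SBR) \cite{SBR} removed the geometric approximations behind these choices, and found that the reference vector is the normal of the freeze-out hypersurface. Fukushima, Pu and Wang \cite{FPW} evaluated the SBR formula for an ideal, conformal, perturbed Gubser flow. They found that the vorticity and shear terms cancel at first order in the deformation and at leading order in the inverse system size, and they identified a general cancellation of the acceleration terms.

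These results leave open whether the complete cancellation is special to that solution and that order, and what determines the polarization when it fails.

In this paper we answer both questions analytically. We reduce the SBR formula, for an arbitrary flow, to an integral of the vorticity tangent to the hypersurface. The reduction gives the exact shear correction to the polarization vector of ref.~\cite{XWC}. It also turns the cancellation of ref.~\cite{FPW} into a general consequence of Kelvin's theorem. We then calculate the circulation produced by viscosity, and the sign of the resulting longitudinal polarization.

\section{Fluid Model and Polarization Vector}

We use $\hbar=1$, the metric $(+,-,-,-)$ and $\epsilon^{0123}=1$. Let $\beta^\mu=u^\mu/T$ and $\alpha=\mu/T$. The thermal vorticity and the thermal shear are
\begin{equation}
\varpi_{\mu\nu}=\tfrac12(\partial_\nu\beta_\mu-\partial_\mu\beta_\nu),\quad
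\xi_{\mu\nu}=\tfrac12(\partial_\nu\beta_\mu+\partial_\mu\beta_\nu).
\end{equation}
For a $\Lambda$ of mass $m$ and momentum $p=(\varepsilon,\vec p)$, emitted from a piecewise smooth hypersurface $\Sigma$, we write
\begin{equation}
n_F=\frac{1}{e^{\beta\cdot p-\alpha}+1},\qquad f=n_F(1-n_F),
\end{equation}
and we assume $N=\int_\Sigma \di\Sigma\cdot p\;n_F>0$.

Our input is the polarization vector, i.e. twice the mean spin vector, at first order in gradients:
\begin{align}
\Pi^\mu(p)=-\frac{\epsilon^{\mu\nu\rho\sigma}p_\nu}{4mN}
\int_\Sigma f\,\Big[&\,\di\Sigma\cdot p\;\varpi_{\rho\sigma}\nonumber\\
&+2\,\di\Sigma_\rho\big(\xi_{\sigma\lambda}p^\lambda-\partial_\sigma\alpha\big)\Big].
\label{SBR}
\end{align}
It follows from the local equilibrium density operator with the Belinfante energy-momentum tensor. Eq.~(\ref{SBR}) is eq.~(46) of ref.~\cite{SBR} when straight world lines of momentum $p$ cross $\Sigma$ at most once and outwards, as they do on a spacelike Cauchy surface. For other hypersurfaces we keep eq.~(\ref{SBR}) with the usual signed Cooper--Frye measure, as in ref.~\cite{FPW}. The extra terms which ref.~\cite{SBR} assigns to world lines with several crossings are not treated here.

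It is convenient to use the one-forms $\beta=\beta_\mu\di x^\mu$ and $u=u_\mu\di x^\mu$. Then
\begin{align}
\di\beta&=-\varpi_{\rho\sigma}\,\di x^\rho\wedge\di x^\sigma,\nonumber\\
\epsilon^{\rho\mu\nu\sigma}\di\Sigma_\rho&=\di x^\mu\wedge\di x^\nu\wedge\di x^\sigma .
\label{forms}
\end{align}
We denote contraction with a vector $V$ by $i_V$, and the Lie derivative by $\Lie_V=\di\, i_V+i_V\di$.

We call $\Sigma$ {\it complete} if
\begin{equation}
E^{\mu\nu}\equiv\oint_{\partial\Sigma}n_F\,\di x^\mu\wedge\di x^\nu=0,
\label{edge}
\end{equation}
where a boundary at infinity is understood as a limit. This holds if $n_F$ tends to zero at the edge of a bounded fireball. It also holds for a boost invariant surface $\tau=\tau_\Sigma(x,y)$ which closes at $\tau=0$, or on which $r\tau_\Sigma\to0$ at large transverse radius $r$. In that case $n_F$ suppresses large space-time rapidities, and the area element of the transverse boundary is proportional to $\tau_\Sigma$.

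The fluid is assumed barotropic, so that its energy density $e$ and pressure $P$ depend on $T$ alone. This covers $\mu=0$, and also matter with uniform entropy per baryon. We define
\begin{equation}
h(T)=\exp\int\frac{\di P}{e+P},\qquad \Omega=-\di(hu).
\label{Omega}
\end{equation}
For $\mu=0$ we take $h=T$, and $\Omega$ is the T-vorticity of ref.~\cite{ECHO}, up to normalization. We also use
\begin{align}
&D=u\cdot\partial,\qquad \theta=\partial\cdot u,\qquad a_\mu=Du_\mu,\nonumber\\
&\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu,\qquad
\partial^\perp_\mu=\Delta_\mu^\nu\partial_\nu .
\end{align}
Euler's equation reads $a_\mu=\partial_\mu^\perp\ln h$, which is equivalent to $i_u\Omega=0$.

\section{Results and Discussion}

The first result is that, {\it for arbitrary fields $\beta$ and $\alpha$ and any complete $\Sigma$,}
\begin{align}
\Pi^\mu(p)&=\frac{m}{4N}\Big(W^\mu-\frac{p^\mu\,p\cdot W}{m^2}\Big),\nonumber\\
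W^\mu&=-\int_\Sigma f\;\di x^\mu\wedge\di\beta .
\label{main}
\end{align}
If $\Sigma$ is not complete, the only change is an additional term $E^{\mu\nu}p_\nu/(2mN)$ in $\Pi^\mu$.

To derive this we need no equation of motion. Since $\xi_{\sigma\lambda}=\partial_\sigma\beta_\lambda+\varpi_{\sigma\lambda}$ and $\partial_\sigma n_F=-f\,\partial_\sigma(\beta\cdot p-\alpha)$, we have
\begin{equation}
f\big(\xi_{\sigma\lambda}p^\lambda-\partial_\sigma\alpha\big)
=f\,\varpi_{\sigma\lambda}p^\lambda-\partial_\sigma n_F .
\label{split}
\end{equation}
The gradient of $n_F$ enters like a magnetization current, which is how the shear term was obtained in refs.~\cite{LY21,Fu21}. In eq.~(\ref{SBR}) it multiplies the surface element, and by eq.~(\ref{forms}) the product is an exact form:
\begin{equation}
\epsilon^{\mu\nu\rho\sigma}\di\Sigma_\rho\,\partial_\sigma n_F
=\di\big(n_F\,\di x^\mu\wedge\di x^\nu\big).
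\end{equation}
By Stokes' theorem it contributes $E^{\mu\nu}p_\nu/(2mN)$.

The remaining terms contain only $\varpi$. For any vector $n$,
\begin{align}
&\epsilon^{\mu\nu\rho\sigma}p_\nu\big[(n\cdot p)\,\varpi_{\rho\sigma}
+2n_\rho\varpi_{\sigma\lambda}p^\lambda\big]\nonumber\\
&\qquad=(m^2\delta^\mu_\lambda-p^\mu p_\lambda)\,
\epsilon^{\lambda\nu\rho\sigma}n_\nu\varpi_{\rho\sigma}.
\label{alg}
\end{align}
Indeed, in the frame $p=(m,\vec 0)$ both sides vanish for $\mu=0$, and for $\mu=i$ both equal
$m^2\epsilon_{ijk}(2n_j\varpi_{0k}-n_0\varpi_{jk})$.
We put $n_\nu\to\di\Sigma_\nu$, and use
$\epsilon^{\lambda\nu\rho\sigma}\di\Sigma_\nu\varpi_{\rho\sigma}=\di x^\lambda\wedge\di\beta$
from eq.~(\ref{forms}). This proves eq.~(\ref{main}).

Only the restriction of $\di\beta$ to $\Sigma$ appears in eq.~(\ref{main}), and this restriction is determined by the circulations $\oint\beta$ around loops lying in $\Sigma$. There is no separate shear or spin Hall term left. The chemical potential acts only through the weights $f$ and $N$.

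As a check, consider the rotating Hubble flow $\beta^\mu=(t,\vec x+\vec\omega\times\vec x)/C$ with constant $C$, at first order in $\vec\omega$ and with $f\simeq n_F$. At zeroth order the isotherm is a hyperboloid, so Lorentz invariance gives $\int f\,\di\Sigma_\nu=Np_\nu/m^2$. Eq.~(\ref{main}) then yields $\vec\Pi=\varepsilon\vec\omega/(2mC)$, in agreement with eq.~(44) of ref.~\cite{FPW}.

\medskip

Next we take the freeze-out at $t=$ const.\ of ref.~\cite{XWC}. On this hypersurface the reference vectors of refs.~\cite{BBP21} and \cite{SBR} coincide. With $\langle X\rangle=\int\di V fX/\int\di V n_F$, the two terms calculated in ref.~\cite{XWC}, for $f\simeq n_F$, are
\begin{equation}
\vec\Pi_1=\frac{\varepsilon}{4m}\langle\nabla\times\vec\beta\rangle,\quad
\vec\Pi_2=\frac{\vec p}{4m}\times\langle\partial_t\vec\beta+\nabla\beta^0\rangle .
\end{equation}
In eq.~(\ref{main}) we now have $W^0=0$ and $\vec W=\int\di V f\,\nabla\times\vec\beta$. {\it The full polarization is therefore fixed by the first term alone:}
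\begin{equation}
\vec\Pi=\frac{m^2\,\vec\Pi_1+\vec p\,(\vec p\cdot\vec\Pi_1)}{\varepsilon^2}.
\label{flat}
\end{equation}
At $p_z=0$ the boost to the $\Lambda$ rest frame does not change the $z$ component. The rest frame polarization is then
\begin{equation}
\Pi_{0z}=\frac{m^2}{m_T^2}\,\Pi_{1z},\qquad m_T^2=m^2+p_T^2 .
\label{flatz}
\end{equation}

Thus the second term cannot reverse the signature at mid-rapidity once the thermal shear is included, however large it is. Ref.~\cite{XWC} reports the pattern $(-,+,-,+)$ for $\Pi_{1z}$ in the rapidity bin $|y|<1$. If that bin is representative of $p_z=0$ and the edge term (\ref{edge}) is negligible, the full polarization of the same PICR flow also has the pattern $(-,+,-,+)$, opposite to the data.

\medskip

We now turn to freeze-out at a fixed temperature $T_f$. Consider a smooth barotropic ideal flow which starts on a spacelike hypersurface $\Sigma_0$. {\it If the restriction of $\Omega$ to $\Sigma_0$ vanishes and $\Sigma$ is a complete isotherm, then}
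\begin{equation}
\Pi^\mu(p)=0\qquad\mbox{\it for all } p .
\label{zero}
\end{equation}

The derivation uses the relativistic Kelvin theorem (see e.g.\ ref.~\cite{ECHO}). Since $i_u\Omega=0$ and $u$ is transverse to $\Sigma_0$, all components of $\Omega$ vanish on $\Sigma_0$. Since $\di\Omega=0$, we also have $\Lie_u\Omega=0$, and so $\Omega=0$ along every flow line. On $\Sigma$ the product $hT$ is constant, hence
\begin{equation}
-\di\beta\big|_\Sigma=\frac{\Omega|_\Sigma}{h(T_f)\,T_f}.
\label{iso}
\end{equation}
The right hand side vanishes, and eq.~(\ref{main}) gives eq.~(\ref{zero}). Three consequences follow.

(1) The hypothesis holds whenever $u$ is initially normal to $\Sigma_0$, because then $u|_{\Sigma_0}=0$. This includes Bjorken initial flow with any three-dimensional entropy profile, tilted or fluctuating. If the isotherm ends on $\Sigma_0$, it can be completed by the cold part of $\Sigma_0$, where $\beta|_{\Sigma_0}=0$, and eq.~(\ref{zero}) still holds. The streak initial state of ref.~\cite{XWC} carries circulation and is not of this kind.

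(2) The velocity perturbations of ref.~\cite{FPW} are gradients on the surfaces of constant de Sitter time, and $Tu$ is Weyl invariant, so that flow has $\Omega=0$. The cancellation found there therefore persists at every order in the inverse size. For flows without initial circulation it needs neither a small deformation, nor conformal symmetry, nor boost invariance.

(3) If the normal $n$ in the shear term is replaced by another vector $\tilde n$, eq.~(\ref{SBR}) changes by an integral which is linear in $\tilde n_\rho/(p\cdot\tilde n)-n_\rho/(p\cdot n)$. For the flows considered here, this integral is the entire polarization given by the choices of refs.~\cite{Fu21,BBPIK21}. This remains true if temperature gradients are dropped as in ref.~\cite{BBPIK21}, since eq.~(\ref{main}) is unchanged when $\beta$ is replaced by $u/T_f$ away from $\Sigma$.

\medskip

A non-zero signal on an isotherm thus requires circulation. To relate the two signs, we take from now on a boost invariant flow with $\mu=0$, Boltzmann statistics and $p_z=0$. On the isotherm $\tau=\tau_\Sigma(x,y)$ we write
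\begin{align}
\Omega|_\Sigma&=T_f\,w\;\di x\wedge\di y,\nonumber\\
w&=\partial_xb_y-\partial_yb_x,\qquad b_i=u^i-u^\tau\partial_i\tau_\Sigma ,
\label{w}
\end{align}
where $u$ is evaluated on $\Sigma$ before differentiating. Eq.~(\ref{iso}) holds for viscous flow too. We insert it in eq.~(\ref{main}), use $z=\tau\sinh\eta_s$, and integrate over $\eta_s$:
\begin{equation}
\Pi_{0z}=\frac{m}{4T_f}\,
\frac{\int\di^2x\,\tau_\Sigma\,w\,K_1\,e^{\vec p_T\cdot\vec u_T/T_f}}
{\int\di^2x\,\tau_\Sigma\,(m_TK_1-\vec p_T\!\cdot\!\nabla\tau_\Sigma K_0)\,e^{\vec p_T\cdot\vec u_T/T_f}} .
\label{Pz}
\end{equation}
The Bessel functions have the argument $m_Tu^\tau/T_f$.

If the flow is symmetric under $x\to-x$ and under $y\to-y$, then $w$ is odd in both variables. The integral in the numerator becomes
\begin{equation}
4\int_{x,y>0}\!\di^2x\;\tau_\Sigma\,w\,K_1
\sinh\frac{p_xu^x}{T_f}\,\sinh\frac{p_yu^y}{T_f}.
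\label{sinh}
\end{equation}
Suppose that $u^x,u^y>0$ in the first quadrant. {\it Then $w>0$ in that quadrant gives $(+,-,+,-)$ at every $p_T$, and $w<0$ gives $(-,+,-,+)$.} This is a relativistic version of the picture proposed by Voloshin \cite{Vol17}, with the curl of the velocity replaced by $w$.

\medskip

It remains to calculate $w$. We take a constant squared sound speed $c\equiv c_s^2$, with $0<c\le1/3$, so that the entropy density is $s\propto T^{1/c}$. The ideal background starts without transverse flow, with
\begin{equation}
\tau s\to s_f\,\tau_*(x,y)\quad(\tau\to0),\qquad \tau_*=\tau_f\,e^{\psi(x,y)}.
\end{equation}
Here $s_f=s(T_f)$, so $\tau_*$ is the Bjorken freeze-out time, and the profile $\psi$ is arbitrary.

We work in the Landau frame, to first order in the viscosities $\eta$ and $\zeta$, and to leading order in $\tau_f/R$, where $R$ is the transverse scale of the profile. The viscous evolution starts from the ideal solution on a hot isotherm $T_0$. We let $T_0\to\infty$ in the first order result. For bounded $\eta/s$ and $\zeta/s$ this drops terms of relative size $(s_f/s_0)^2$.

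With the abbreviations
\begin{equation}
\kappa=\frac{c}{1-c},\qquad G=|\nabla\psi|^2,\qquad L=\nabla^2\psi ,
\end{equation}
{\it the vorticity at freeze-out is}
\begin{equation}
\Omega|_\Sigma=\tau_*^2\,(A\,\di G+B\,\di L)\wedge\di\psi ,
\label{visc}
\end{equation}
{\it where, for constant $\hat\eta=\eta/s$ and $\hat\zeta=\zeta/s$,}
\begin{align}
A&=\frac{\kappa^3}{c(3-c)}\Big[\frac{(1-3c)(9-5c)}{3c}\,\hat\eta-2\hat\zeta\Big],\nonumber\\
B&=\frac{\kappa^2}{c(3-c)}\Big[(5-3c)\,\hat\eta+\frac32\,\hat\zeta\Big].
\label{AB}
\end{align}
We derive this in four steps, allowing $\hat\eta$ and $\hat\zeta$ to depend on $T$.

First, we transport $\Omega$ between isotherms. With a viscous stress $\pi^{\mu\nu}$, the momentum equation is
\begin{equation}
i_u\Omega=F,\qquad F_\nu=s^{-1}\Delta_{\nu\rho}\,\partial_\mu\pi^{\mu\rho}.
\end{equation}
Both $\Omega$ and $F$ are of first order in the viscosities, so all other quantities can be taken from the ideal flow. There $D\ln T=-c\theta$, and the vector $V=u/(c\theta)$ maps isotherms to isotherms, with $V\cdot\partial\ln T=-1$. We identify the isotherms along the flow lines, and write a dot for $-\Lie_V=\partial/\partial\ln T$. Integrating $\Lie_V\Omega=\di\,i_V\Omega$ gives
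\begin{equation}
\Omega|_\Sigma=\frac1c\int_{T_f}^{T_0}\frac{\di T}{T}\;\di\Big(\frac F\theta\Big)\Big|_T .
\label{transport}
\end{equation}

Second, we evaluate the force. The ideal flow has $\Omega=0$, so $Tu=\di\Phi$, with $\Phi\to0$ as $\tau\to0$. The tensor $M_{\mu\nu}=\partial^\perp_\mu u_\nu$ is therefore symmetric, and
\begin{equation}
\pi^{\mu\nu}=2\eta M^{\mu\nu}+\zeta'\theta\Delta^{\mu\nu},\qquad
\zeta'=\zeta-\tfrac23\eta .
\end{equation}
Writing $M^{\mu\rho}=\partial^\rho u^\mu-u^\rho a^\mu$, we find
\begin{align}
\Delta_{\nu\rho}\partial_\mu M^{\mu\rho}&=\partial^\perp_\nu\theta-M_\nu{}^\mu a_\mu,\nonumber\\
\Delta_{\nu\rho}\partial_\mu\Delta^{\mu\rho}&=-\theta a_\nu .
\end{align}
Using $\partial^\perp_\nu\ln T=a_\nu$ and defining $k_\nu=M_\nu{}^\mu a_\mu/\theta$, we get
\begin{equation}
\frac{sF_\nu}{\theta}=(2\eta+\zeta')\frac{\partial^\perp_\nu\theta}{\theta}
+2(\dot\eta-\eta)k_\nu+(\dot\zeta'-\zeta')a_\nu .
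\end{equation}
As one-forms, $a=\di\ln T+c\theta u$ and $\Lie_uu=a$. It follows that $\Lie_ua=c\theta a-c\,\partial^\perp\theta$. Since $i_ua=0$, this is the same as $\partial^\perp\theta/\theta=a+\dot a$. Hence
\begin{equation}
\frac{sF}{\theta}=\frac{\partial\,(2\eta k+\zeta'a)}{\partial\ln T}
+2\eta\Big(1+\frac{\partial}{\partial\ln T}\Big)(a-k).
\label{force}
\end{equation}
The coefficients are constant on each isotherm, so we only need $\di k$ and $\di a$ there.

Third, we expand the ideal flow in transverse gradients. At lowest order $T=T_f(\tau_*/\tau)^c$ and $\Phi=T\tau/(1-c)$. This gives the familiar early transverse flow, linear in $\tau$ (cf.\ ref.~\cite{VP09}):
\begin{align}
u^i&=-\kappa\tau\,\partial_i\psi,\qquad u^\tau=1+\tfrac12\kappa^2\tau^2G,\nonumber\\
a_i&=\kappa\,\partial_i\psi,\qquad
M_i{}^j=\kappa\tau\,(\kappa\,\partial_i\psi\,\partial_j\psi-\partial_i\partial_j\psi),\nonumber\\
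\tau\theta&=1+\tau^2Q,\qquad Q=\tfrac32\kappa^2G-\kappa L .
\label{expand}
\end{align}
The omitted terms have two more transverse derivatives. Thus $k=\kappa^2\tau^2(\kappa G\,\di\psi-\frac12\di G)$. On an isotherm $\di\tau=\tau\,\di\psi$ at leading order, and $1+\kappa=\kappa/c$, so
\begin{equation}
\di k=\frac{\kappa^3}{c}\,\tau^2\,\di G\wedge\di\psi .
\label{dk}
\end{equation}

For $\di a$ we introduce $\chi=(1-c)\Phi/T$. On an isotherm $a=\kappa\theta\,\di\chi$ exactly, and therefore $\di a=\kappa\,\di\theta\wedge\di\chi$. From $D\Phi=T$ we have
\begin{equation}
D\chi=1-c+c\,\theta\chi .
\end{equation}
The solution with $\Phi\to0$ at $\tau\to0$ is $\chi=\tau(1+\tau^2Y)$, where eq.~(\ref{expand}) requires $(3-c)Y=cQ-\frac12\kappa^2G$. Then $\theta=\chi^{-1}+\chi(Q+Y)$, with $Q+Y=\kappa(4\kappa G-3L)/(3-c)$. The explicit dependence on $\chi$ drops out of $\di\theta\wedge\di\chi$, which leaves
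\begin{equation}
\di a=\frac{\kappa^2\tau^2}{3-c}\,(4\kappa\,\di G-3\,\di L)\wedge\di\psi .
\label{da}
\end{equation}

Fourth, we integrate over $T$. The transverse displacement of the flow lines affects eqs.~(\ref{dk}) and (\ref{da}) only at higher order. Both forms therefore scale as $\tau^2=\tau_*^2(T_f/T)^{2/c}$. We define the average
\begin{equation}
\bar\eta=\frac2c\int_{T_f}^\infty\frac{\di T}{T}\Big(\frac{T_f}{T}\Big)^{2/c}\hat\eta(T),
\end{equation}
and likewise $\bar\zeta$ and $\bar\zeta'$. We insert eq.~(\ref{force}) in eq.~(\ref{transport}) and integrate its first term by parts, using $\dot s=s/c$. With all forms now taken at $T_f$,
\begin{align}
c\,\Omega|_\Sigma={}&-(2\hat\eta_f\,\di k+\hat\zeta'_f\,\di a)
+\tfrac12(2\bar\eta\,\di k+\bar\zeta'\,\di a)\nonumber\\
&+(c-2)\,\bar\eta\,(\di a-\di k)\nonumber\\
={}&\;C_1\,\di k-C_2\,\di a ,
\end{align}
where
\begin{align}
C_1&=(3-c)\bar\eta-2\hat\eta_f,\nonumber\\
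C_2&=(\tfrac73-c)\bar\eta-\tfrac23\hat\eta_f+\hat\zeta_f-\tfrac12\bar\zeta .
\end{align}
This is eq.~(\ref{visc}), with
\begin{equation}
A=\frac{\kappa^3}{c}\Big(\frac{C_1}{c}-\frac{4C_2}{3-c}\Big),\qquad
B=\frac{3\kappa^2C_2}{c(3-c)} .
\label{ABgen}
\end{equation}
For constant $\hat\eta$ and $\hat\zeta$ these coefficients reduce to eq.~(\ref{AB}).

\medskip

We apply this result to an elliptic fireball elongated out of the reaction plane,
\begin{equation}
\psi=\psi(q),\qquad q=\frac{x^2}{2R_x^2}+\frac{y^2}{2R_y^2},
\end{equation}
with $R_x<R_y$ and $\psi'<0$. Here $G=\psi'^2|\nabla q|^2$ and $L=\psi''|\nabla q|^2+\psi'\nabla^2q$, and $\nabla^2q$ is constant. Eq.~(\ref{visc}) becomes
\begin{equation}
T_f\,w=2\tau_*^2\,\psi'\,(A\psi'^2+B\psi'')\,
\frac{R_y^2-R_x^2}{R_x^4R_y^4}\;xy .
\label{well}
\end{equation}
The flow (\ref{expand}) points outwards. By eq.~(\ref{sinh}), the observed signature follows if $A\psi'^2+B\psi''<0$ throughout the fireball.

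For constant $\hat\eta,\hat\zeta\ge0$, not both zero, eq.~(\ref{AB}) gives $B>0$ and
\begin{equation}
3B-5A=\frac{\kappa^2\big[\frac83\kappa(11-6c)\hat\eta+(\frac92+10\kappa)\hat\zeta\big]}{c(3-c)}>0 .
\end{equation}
It is therefore sufficient that $\psi''\le-\frac35\psi'^2$, which says that $\tau_*^{3/5}$ is a concave function of $q$ on its support. {\it For every such profile, both shear and bulk viscosity give the signature $(+,-,+,-)$ at this order, for all $0<c_s^2\le1/3$.}

The magnitude follows in closed form for the profiles $\tau_*=\tau_f(1-q/\ell)^\ell$, with $0\le q\le\ell$ and $\ell\ge1$. They range from a paraboloid ($\ell=1$) to a Gaussian ($\ell\to\infty$). For these profiles the expansion parameter $\tau_*|\nabla\psi|$ is uniformly of order $\tau_f/R$, and $\Sigma$ is spacelike and complete. At leading order and fixed $p_T$, eqs.~(\ref{Pz}) and (\ref{sinh}) give
\begin{equation}
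\Pi_{0z}=\frac{m\,p_xp_y}{4m_TT_f^3}\,
\frac{\int\di^2x\;\tau_*\,w\,u^xu^y}{\int\di^2x\;\tau_*}.
\end{equation}
Now $\psi'=-(1-q/\ell)^{-1}$ and $\psi''=-\psi'^2/\ell$. The average of $x^2y^2$ at fixed $q$ is $R_x^2R_y^2q^2/2$. The remaining integrals are $\int_0^\ell(1-q/\ell)^\ell\,\di q=\ell/(\ell+1)$ and
\begin{equation}
\int_0^\ell\! q^2\Big(1-\frac q\ell\Big)^{5\ell-5}\!\di q
=\frac{2\ell^3}{(5\ell-2)(5\ell-3)(5\ell-4)} .
\end{equation}
With $\phi$ the azimuth of $\vec p_T$, we obtain
\begin{align}
\Pi_{0z}={}&\frac{\ell(\ell+1)\,\kappa^2\,(B-\ell A)}{4(5\ell-2)(5\ell-3)(5\ell-4)}\nonumber\\
&\times\frac{\tau_f^4\,(R_y^2-R_x^2)}{R_x^4R_y^4}\;
\frac{m\,p_T^2}{m_T\,T_f^4}\,\sin2\phi .
\label{final}
\end{align}

For a conformal fluid $A=0$ and $B=\frac98\eta/s$, so the sign is the observed one for every finite $\ell$. For a Gaussian the first line of eq.~(\ref{final}) tends to $-\kappa^2A/500$. The two viscosities then compete, and the observed sign requires
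\begin{equation}
\frac{\zeta}{\eta}>\frac{(1-3c_s^2)(9-5c_s^2)}{6c_s^2}.
\label{threshold}
\end{equation}
A sign change in the same direction was found numerically when bulk viscosity was switched on at LHC energy \cite{PGKB24}. That calculation used a different reference vector, so the comparison is only qualitative. If $\zeta/s$ depends on temperature, eq.~(\ref{ABgen}) shows that it enters only through $\hat\zeta_f-\frac12\bar\zeta$. A bulk viscosity which has died out before freeze-out thus acts with the opposite sign to a constant one.

\section{Summary and Conclusions}

We have reduced the local equilibrium polarization (\ref{SBR}) to eq.~(\ref{main}), in which the only source is the circulation of $\beta$ within the freeze-out hypersurface. For freeze-out at constant time, the second term of ref.~\cite{XWC} drops out, and the classical vorticity sets the sign at mid-rapidity. For isothermal freeze-out, smooth barotropic ideal flow without initial circulation gives no polarization, whatever its anisotropy. Viscosity creates circulation according to eq.~(\ref{visc}), and for the elliptic profiles specified above it gives the observed signature.

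Eqs.~(\ref{main}), (\ref{flat}) and (\ref{zero}) are exact consequences of eq.~(\ref{SBR}) under the stated hypotheses. They do not include higher gradient terms \cite{SBHZ24,OR26}, dissipative corrections to the spin distribution \cite{Buz25}, or feed-down. These may compete with the viscous effect found here. Eqs.~(\ref{visc}) and (\ref{final}) require in addition $1/T_f\ll\tau_f\ll R$ and a constant sound speed. In Au+Au collisions at 200 GeV, $\tau_f$ is comparable to $R$, so we make no claim about the measured magnitude. A comparison with data calls for evaluating eq.~(\ref{main}) in a viscous simulation, which needs only derivatives along the freeze-out hypersurface.

\end{document}
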